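\documentclass[12pt,reqno]{amsart}
\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\MET}{MET}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Cones of linearity of the polytrope map]{Cones of linearity of the polytrope map:\\ face lattice and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
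Tran showed that the cones of linearity of the polytrope map form a polytopal fan $\F_n$, and described its face lattice by compatibility conditions on paths. That description fails for $n\ge4$. We give one that holds for all $n$, in terms of exchanges of paths, and prove that exchanges of $2^{\Theta(n^2)}$ paths are necessary and sufficient. We also show that the fan is universal: every pointed cone defined by a $p\times q$ matrix of $b$-bit integers is a cone of $\F_n$, modulo lineality, with $n=O(\sqrt{pqb})$. This bound is optimal. The construction also gives universality of the metric cone and the optimal bound $2^{\Theta(n^2)}$ on the edge weights needed to preserve shortest paths.
\end{abstract}

\maketitle

\section{Introduction}

In the max-plus algebra, the eigenvalue $\lambda(A)$ of a matrix $A\in\R^{n\times n}$ is the largest mean weight of a cycle in the complete digraph weighted by $A$. The \emph{polytrope} of $A$ is
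\[ Pol(A)=\{x\in\R^n/\R\one : A_{ij}+x_j-x_i\le\lambda(A)\text{ for all }i,j\}. \]
Its tropical vertices are piecewise linear functions of $A$. The main theorem of Tran \cite[Theorem 1]{Tran} has two parts. The first says that the cones of linearity form a polytopal fan $\F_n$. The second identifies the face lattice of $\F_n$, with the order reversed, with a lattice $\mathcal{CF}[n]$ of compatible families of graphs. In particular the maximal cones would correspond to the \emph{complete connected functions}.

The first part is correct, but the second fails for every $n\ge4$ (Example \ref{ex:four}). This paper determines what has to replace it. Label each cone of $\F_n$ by its optimal paths and critical cycles. An \emph{exchange of order $r$} takes $r$ paths and any number of cycles, repetitions allowed, and reassembles their edges into cycles and paths with the same ends. Let $\cX_r[n]$ be the poset of complete sets of paths and cycles that are closed under exchanges of order at most $r$. Precise definitions are in Section \ref{sec:lattice}.

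\begin{thm}\label{thm:lattice}
For each $n$ there is a least integer $r(n)\ge0$ such that the labelling is an anti-isomorphism from the face poset of $\F_n$ onto $\cX_{r(n)}[n]$. We have $r(n)\le2$ for $n\le3$, and, for an absolute constant $c>0$,
\[ \max\{4,\,2^{cn^2}\}\ \le\ r(n)\ \le\ (2n^2+1)\,9^{n^2}\qquad\text{for all }n\ge4. \]
The lower bound is witnessed by complete connected functions.
\end{thm}

The substance of Theorem \ref{thm:lattice} is the lower bound. It comes from a construction which also decides exactly which cones occur in the fans $\F_n$. Write $\cL_n$ for the lineality space of $\F_n$. Modulo $\cL_n$, every cone of $\F_n$ is rational and pointed. There is no other restriction.

\begin{thm}\label{thm:univ}
There is an absolute constant $c'$ with the following property. Let $M$ be a $p\times q$ integer matrix of rank $q$ with entries of absolute value less than $2^b$, where $b$ is a positive integer. Let $C=\{x\in\R^q:Mx\ge0\}$ and $n\ge c'\sqrt{pqb}$. Then some injective linear map $\R^q\to\R^{n\times n}/\cL_n$ sends $C$ onto a cone of $\F_n$, and sends $C\cap\Z^q$ onto the classes of the integer matrices in that cone. For $p=2(q-1)$, $q\ge4$ and all $b$, the bound on $n$ is optimal up to the value of $c'$.
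\end{thm}

Thus the face lattice of every rational polytope is an interval in the face poset of some $\F_n$. The construction has two consequences outside tropical geometry. Let $\MET_n$ be the cone of pseudometrics on $n$ points.

\begin{cor}\label{cor:met}
The cone $C$ of Theorem \ref{thm:univ} is linearly isomorphic to a face of $\MET_n$ with $n=O(\sqrt{pqb})$. The largest entry of a primitive integer generator of an extreme ray of $\MET_n$ is $2^{\Theta(n^2)}$.
\end{cor}

Following \cite{BBW}, a \emph{preserver} of a positively weighted graph is a positive reweighting all of whose shortest paths are shortest for the original weights. Its \emph{aspect ratio} is its largest weight divided by its smallest.

\begin{cor}\label{cor:weights}
Every positively weighted graph on $n$ nodes, directed or not, has a preserver with integer weights at most $2^{O(n^2)}$. There are directed graphs, and undirected graphs, all of whose preservers have aspect ratio $2^{\Omega(n^2)}$. There are acyclic digraphs all of whose integer preservers have a weight $2^{\Omega(n^2)}$.
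\end{cor}

We do not determine the best constants in these exponents.

\subsection*{Connections to literature}
It is known in the theory of shortest paths that compatible paths need not be simultaneously shortest. Graham, Yao and Yao \cite{GYY} studied the realizable patterns and bounded their number by $2^{O(n^2)}$. Bodwin \cite{Bodwin} characterized systems of unique shortest paths by an infinite list of obstructions coming from two-colored surfaces. Example \ref{ex:four} is one of his obstructions, read against \cite{Tran}. Cizma and Linial \cite{CL} counted consistent and realizable undirected systems, characterized the faces of $\MET_n$ by linear programming duality, and gave a small example in which the dual certificate cannot be taken integral. The existence of $r(n)$ is a duality statement of the same kind, extended to ties and critical cycles. We know of no earlier result on the growth of $r(n)$.

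Bernstein, Bodwin and Wein \cite{BBW} proved the lower bound $2^{\Omega(n)}$ on the aspect ratio of preservers, for directed and for undirected graphs. Wang and Wein \cite{WW} proved exponential lower bounds for integer preservers of acyclic digraphs. Corollary \ref{cor:weights} gives the true order of the exponent in all three problems.

The cones built for Theorem \ref{thm:univ} come from faces of the polytrope region of \cite{Tran2}, whose rays are listed for $n\le5$ in \cite{EHNSS}. For rays of $\MET_n$, see \cite{Avis}. Universality theorems with polynomial size bounds are due to De Loera and Onn \cite{DO} for three-way transportation polytopes, and to Pr\r{u}\v{s}a and Werner \cite{PW} for the local marginal polytope. Like them, we simulate binary arithmetic by gadgets. The difficulty here is to fit $\Omega(n^2)$ operations on $n$ nodes while leaving no unwanted degree of freedom. The quadratic weights that keep these operations apart are borrowed from Strassen's degeneration of the matrix multiplication tensor \cite{Strassen}. Metrics with many edge-disjoint tight triangles also appear in \cite{TT}.

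\subsection*{Organization}
Section \ref{sec:lattice} defines $\cX_r[n]$ and proves the upper bound on $r(n)$. Section \ref{sec:networks} contains the main construction. We deduce Theorem \ref{thm:univ} and Corollary \ref{cor:met} in Section \ref{sec:univ}, and Theorem \ref{thm:lattice} and Corollary \ref{cor:weights} in Section \ref{sec:lower}. The examples in Section \ref{sec:ex} treat small $n$ and the comparison with $\mathcal{CF}[n]$.

\subsection*{Notation}
Graphs are directed unless we say otherwise, and paths and cycles are simple. A loop is a cycle. For a weighting $w$ of the edges, $w(P)$ is the total weight of $P$. A \emph{potential} is a weighting of the form $w_{ij}=y_j-y_i$. Adding one changes neither the weights of cycles nor the set of shortest paths. The space $\cL_n$ is spanned by $\one\one^T$ and the potentials. All implied constants are absolute.

\section{The lattice isomorphism}\label{sec:lattice}

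It is convenient to minimize, so we attach to $A$ the matrix $W_A=\lambda(A)\one\one^T-A$. This matrix is \emph{normalized}: the least weight of a cycle is $0$. Every normalized matrix $W$ equals $W_{-W}$. A \emph{route} on $[n]$ is a cycle, or a path with at least one edge. For normalized $W$, let $\Opt(W)$ consist of the cycles of weight zero and the shortest paths. We call these sets of routes \emph{labels}.

In \cite[\S2]{Tran}, the fan $\F_n$ is built from the normal fans of the $n$ single-target flow polyhedra. A flow is optimal exactly when its decompositions into routes use only members of $\Opt(W_A)$. Hence the cones of $\F_n$ are the sets
\[ \Psi(\cS)=\{A:\cS\subseteq\Opt(W_A)\},\qquad \cS\text{ a label}, \]
and the relative interior of $\Psi(\cS)$ is given by $\Opt(W_A)=\cS$. So the face poset of $\F_n$ is anti-isomorphic to the poset of labels. The problem is to say which sets are labels.

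\begin{defn}
An \emph{exchange} is a pair $(\cR,\cR')$ of finite multisets of routes which use each edge equally often and, for all $i\ne k$, contain equally many paths from $i$ to $k$. Its \emph{order} is the number of paths in $\cR$. A set $\cS$ of routes is \emph{$r$-closed} if $\cR\subseteq\cS$ implies $\cR'\subseteq\cS$ for every exchange of order at most $r$. It is \emph{complete} if it contains a cycle, and a path from $i$ to $k$ for all $i\ne k$. The complete $r$-closed sets, ordered by inclusion, form $\cX_r[n]$.
\end{defn}

Every label is complete. It is also $r$-closed for all $r$, since the two sides of an exchange have the same total weight. For the converse we need some standard facts on sparse linear systems. The argument for (c) follows \cite{GYY,CL}.

\begin{lem}\label{lem:sparse}
Let $(t_\tau)$ be a finite family of integer linear forms on $\R^N$, each with coefficient vector of $\ell_1$-norm at most $3$. Call a set $T$ of indices \emph{tight} if some $y\in\R^N$ has $t_\tau(y)=0$ for $\tau\in T$ and $t_\tau(y)>0$ for $\tau\notin T$.
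\begin{enumerate}[(a)]
\item If $T$ is tight, then $y$ can be chosen integral with $\|y\|_\infty\le N3^N$.
\item If $T$ is not tight, there is an integer relation $\sum c_\tau t_\tau=0$ with $\sum|c_\tau|\le(N+1)3^N$, in which the $c_\tau$ with $\tau\notin T$ are nonnegative and not all zero.
\item There are at most $2^{5N}$ tight sets.
\end{enumerate}
\end{lem}

\begin{proof}
All minors of the coefficient matrix have absolute value at most $3^N$. For (a), take a basic solution of the system $t_\tau=0$ ($\tau\in T$), $t_\tau\ge1$ ($\tau\notin T$), and clear the denominator in Cramer's rule.

For (b), Farkas' lemma gives a real relation with the stated signs. It is a sum of relations of minimal support whose signs conform to it. One of these involves an index outside $T$. It has at most $N+1$ terms, and after scaling its coefficients are minors, up to sign.

For (c), let $v_T$ be the sum of a maximal linearly independent subfamily of $(t_\tau)_{\tau\in T}$. Suppose that $T,T'$ are tight, $v_T=v_{T'}$, and $y'$ witnesses $T'$. Then $v_T(y')=0$, so every summand of $v_T$ vanishes at $y'$, and $T\subseteq T'$. By symmetry $T=T'$. Finally $v_T$ is an integer vector of $\ell_1$-norm at most $3N$, and there are at most $2^N\binom{4N}{N}\le2^{5N}$ of these.
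\end{proof}

\begin{prop}\label{prop:upper}
If $r\ge(2n^2+1)9^{n^2}$, every $\cS\in\cX_r[n]$ is a label. The fan $\F_n$ has at most $2^{10n^2}$ cones.
\end{prop}

\begin{proof}
Take unknowns $W_{ij}$ and $d_{ik}$, with $d_{kk}=0$, and put
\[ t_{ijk}=W_{ij}+d_{jk}-d_{ik}\qquad(i,j,k\in[n]). \]
There are at most $2n^2$ unknowns. For $i\ne k$ choose a path $P_{ik}\in\cS$ from $i$ to $k$. Let $P_{kk}$ be the trivial path, which is omitted from all multisets below. The edge $i\to j$ followed by $P_{jk}$ decomposes into a path from $i$ to $k$ and at most one cycle. Denote this multiset by $\langle ijk\rangle$, and let $T=\{ijk:\langle ijk\rangle\subseteq\cS\}$.

Suppose that $T$ is not tight, and take a relation from Lemma \ref{lem:sparse}(b). When $c_{ijk}>0$, put $c_{ijk}$ copies of $P_{ik}$ into $\cR$ and as many copies of $\langle ijk\rangle$ into $\cR'$. When $c_{ijk}<0$, do the opposite with $|c_{ijk}|$ copies. In the relation, replace $W_{ij}$ by the incidence vector of the edge $i\to j$ and $d_{ik}$ by that of $P_{ik}$. This shows that $(\cR,\cR')$ is an exchange. Its order is at most $r$, and $\cR\subseteq\cS$ while $\cR'\not\subseteq\cS$. This is a contradiction.

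So $T$ is tight, with some witness $(W,d)$. Let $R=(i_0,\dots,i_l)$ be a route and $k=i_l$. The multisets
\[ \{R,P_{i_1k},\dots,P_{i_{l-1}k}\}\qquad\text{and}\qquad \langle i_0i_1k\rangle+\dots+\langle i_{l-1}i_lk\rangle \]
form an exchange of order at most $n$. Hence $R\in\cS$ if and only if all triples $i_{s-1}i_sk$ lie in $T$. On the other hand,
\begin{equation}\label{eq:telescope}
W(R)-d_{i_0k}=\sum_{s=1}^l t_{i_{s-1}i_sk}(W,d)\ge0 .
\end{equation}
Thus $W(R)\ge d_{i_0k}$, with equality exactly when $R\in\cS$. Since $\cS$ is complete, $W$ is normalized and $\cS=\Opt(W)$. We also saw that the tight set $T$ determines $\cS$, so Lemma \ref{lem:sparse}(c) bounds the number of labels.
\end{proof}

\section{Rigid networks}\label{sec:networks}

Throughout this section $M$ and $C$ are as in Theorem \ref{thm:univ}, and $C\ne\{0\}$. A \emph{form} is an integer linear form in $x\in\R^q$. It is \emph{positive} if it is positive on $C\setminus\{0\}$. We build a graph, weighted by forms, in which ties between shortest paths determine all the weights.

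\subsection{Blocks, links and forks}

\begin{defn}
A \emph{block} is a loopless graph weighted by positive forms, with the following property. Whenever $v'$ is reachable from $v$, one path from $v$ to $v'$ is the unique shortest one for all $x\in C\setminus\{0\}$, and this path is the edge $v\to v'$ if that edge exists. These paths are the \emph{block paths}.

A \emph{link} between two disjoint blocks is a set of new nodes, called sources and sinks. A source has exactly one edge into each of the two blocks, and a sink has exactly one edge from each. These edges have weight $0$. A source and a sink of the link form a \emph{comparison} if they are joined through both blocks. Such a pair compares two block paths, one in each block.

A \emph{network} consists of disjoint blocks and links, with at most one link between any two blocks. Among its comparisons are $p$ \emph{tests}. The two weights in the $l$-th test differ by $(Mx)_l$, and the path subtracted is called the \emph{lower} one. Every other comparison must be a \emph{tie}, meaning that its two weights are the same form.

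The network is \emph{rigid} if every real weighting of the block edges that satisfies the ties is obtained by evaluating the forms at some $x\in\R^q$, and each $x_j$ is an integer combination of the forms on the edges.
\end{defn}

The \emph{graph $G$ of a network} is obtained as follows. Add a node $*$. For each block node $v$, add a source $\alpha_v$ and a sink $\omega_v$, with edges $\alpha_v\to v\to\omega_v$ and $\alpha_v\to*\to\omega_v$. Now regard $*$ as a block, and add two nodes $o,o'$ with edges $o\to v\to o'$ for every block node $v$. All new edges have weight $0$. The number of nodes grows by at most a constant factor. Write $w(x)$ for the weighting of $G$ at $x$.

The \emph{forks} of $G$ are the ties, the pairs $(\alpha_v,\omega_v)$, the pairs $(\alpha,o')$ for all sources $\alpha$, and the pairs $(o,\omega)$ for all sinks $\omega$.

\begin{lem}\label{lem:paths}
Let $x\in C\setminus\{0\}$. For a pair of nodes of $G$ other than a test, the set of shortest paths does not depend on $x$, and all its members have the same form as their weight. For a fork this set has exactly two members. For a test, each shortest path is one of the two compared paths, and the lower one is shortest.
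\end{lem}

\begin{proof}
A path of $G$ meets exactly one block. It may enter from $o$ or from a source, and it may leave to $o'$ or to a sink. Block edges are positive, so a shortest path that starts at $o$ or ends at $o'$ uses none of them. This settles all such pairs.

Any other pair has at most one candidate through each block. There can be two candidates only for a source and a sink attached to the same two blocks. Either these belong to one link, and we have a tie or a test, or they are $\alpha_v,\omega_{v'}$ with $v,v'$ in one block. In the latter case the path through $*$ is the unique shortest one unless $v=v'$, and for $v=v'$ both paths have weight $0$.
\end{proof}

For an arbitrary real weighting $w$ of $G$ and a fork $\phi$, let $\ell_\phi(w)$ be the difference of the weights of the two paths of $\phi$. Define $\theta_l(w)$ in the same way for the $l$-th test, so that $\theta_l(w(x))=(Mx)_l$. These functionals vanish on potentials.

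\begin{lem}\label{lem:forks}
If the network is rigid, then all $\ell_\phi$ vanish at $w$ if and only if $w$ is the sum of a potential and some $w(x)$, $x\in\R^q$. The vector $x$ is unique, and it is integral if $w$ is.
\end{lem}

\begin{proof}
The `if' direction is clear. Conversely, the edges $o\to v$, the edge $*\to o'$ and one edge at each source and each sink form a spanning tree of $G$, ignoring directions. Subtract the unique potential that agrees with $w$ on this tree. It is integral if $w$ is.

The forks $(o,\omega)$ now show that both edges at each sink have weight $0$. The forks $(\alpha_v,\omega_v)$ give the same at each $\alpha_v$. Then $(\alpha_v,o')$ gives $w_{vo'}=w_{*o'}=0$, and the remaining forks $(\alpha,o')$ show that both edges at every source have weight $0$. So $w$ is supported on block edges and satisfies the ties. Rigidity finishes the proof.
\end{proof}

\subsection{Construction of a small rigid network}

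\begin{prop}\label{prop:network}
There is a rigid network for $M$ with $O(\sqrt{pqb})$ nodes and acyclic blocks. It has an edge of weight $u=2^h\sum_l(Mx)_l$ for some $h\ge pqb$, and an edge of weight $u+x_1$. On $C$, every path has weight at most $O(pqb)\,u$.
\end{prop}

\begin{proof}
We compute $Mx$ by a bounded number of operations on arrays of length $m^2$, where $m=O(\sqrt{pqb})$. We then realize each operation with $O(m)$ nodes.

\textbf{Step 1: arrays.} The form $\sigma=\sum_l(Mx)_l$ is positive, since $M$ has rank $q$. Write the coefficients of each $(Mx)_l$ with $b$ binary digits, and those of $\sigma$ with $b'=b+\lceil\log_2p\rceil$ digits, giving each digit the sign of its coefficient. Evaluate $(Mx)_1,\dots,(Mx)_p,\sigma$ in turn by Horner's rule, with one sweep through $x_1,\dots,x_q$ per digit. This is a recurrence
\[ S_t=\nu_tS_{t-1}+\mu_tX_t,\qquad 0\le t<N_0:=pqb+qb', \]
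where $X_0,X_1,\dots$ is the periodic sequence $x_1,\dots,x_q,x_1,\dots$ and $\mu_t\in\{0,\pm1\}$ is a digit. The multiplier $\nu_t$ is $0$ at the first step for each form, $2$ at the first step of each later sweep, and $1$ otherwise. There are indices $t_l$ with $S_{t_l}=(Mx)_l$, and $S_{N_0-1}=\sigma$.

Cramer's rule, applied to $q$ independent rows of $M$, gives $|x_j|\le(q2^b)^q\sigma$ on $C$. So on $C$ all $|X_t|$ and $|S_t|$ are at most $q2^{b'}(q2^b)^q\sigma$. As $q\le p$, this is at most $2^{N_1}\sigma$ for an integer $N_1$ with $pqb\le N_1=O(pqb)$. Put $m=\lceil\sqrt{N_0+N_1}\,\rceil$. Continue the recurrence with $\nu_t=2$, $\mu_t=0$ up to $t=m^2-1$, and set
\[ u=8S_{m^2-1}. \]

Define five more arrays by $O_t=0$, $X'_t=-X_t$, $S'_t=2S_t$, $Y_t=\mu_tX_t$ and $V_t=S_t-Y_t$. On $C$, all entries of the seven arrays have absolute value at most $u/4$. They obey the \emph{sum rules}
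\[ X+X'=O,\qquad S+S=S',\qquad Y+V=S \]
and the \emph{copy rules}
\[ X_t=X_{t+q},\qquad
Y_t=\begin{cases}X_t&\mu_t=1\\O_t&\mu_t=0\\X'_t&\mu_t=-1,\end{cases}\qquad
V_t=\begin{cases}O_t&\nu_t=0\\S_{t-1}&\nu_t=1\\S'_{t-1}&\nu_t=2.\end{cases} \]
Each of the seven copy rules says that $Z_t=Z'_{t+s}$ for a fixed $s$ and all $t$ in a fixed set. Conversely, real arrays with $O=0$ that obey the rules are the values of our arrays at $x=(X_0,\dots,X_{q-1})$.

\textbf{Step 2: wires and constants.} Suppose two nontrivial block paths $P,P'$ have the same form as their weight. To \emph{wire} them, add two one-edge blocks $e,e'$ of that weight. Then add three links, each with one source and one sink, tying $P$ to $e$, $e$ to $e'$, and $e'$ to $P'$. This takes $O(1)$ nodes and links no pair of blocks twice, even if $P$ and $P'$ lie in the same block.

Start the network with a one-edge block of weight $u$, the \emph{unit}. In a real weighting that satisfies the ties, denote its weight by $\hat u$. A block path is \emph{pinned to $k$} if the ties force its weight to be $k\hat u$. Given paths pinned to $k$ and $k'$, a new two-edge path with its edges wired to them is pinned to $k+k'$. So a path pinned to a positive integer $k$ costs $O(1+\log k)$ nodes. Paths pinned to all terms of an arithmetic progression of $O(m)$ positive integers of size $O(m^2)$ cost $O(m)$ nodes in total.

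\textbf{Step 3: adders.} Identify the index $t=im+k$ with the \emph{cell} $(i,k)\in\{0,\dots,m-1\}^2$, and put $g(i,k)=(i-k)^2+1$. For two of our arrays $Z,Z'$, the graph $\Add(Z,Z')$ has three layers, indexed by $\{0,\dots,m-1\}$, $\{0,\dots,2m-2\}$ and $\{0,\dots,m-1\}$. Each cell $c=(i,k)$ contributes two edges,
\[ i\ \xrightarrow{\ g(c)u+Z_c\ }\ i+k\ \xrightarrow{\ g(c)u+Z'_c\ }\ k . \]
The weights are positive, and distinct cells contribute distinct edges. A path from $i$ to $k$ through $i+k+j$ takes its edges from the cells $(i,k+j)$ and $(i+j,k)$. On $C$ its weight is within $u/2$ of
\[ \bigl(g(i,k+j)+g(i+j,k)\bigr)u=\bigl(2g(i,k)+2j^2\bigr)u . \]
So $j=0$ gives the unique shortest path, and $\Add(Z,Z')$ is a block.

An adder has three \emph{ports}, which assign a block path to each cell. The left port assigns the first edge, the right port the second edge, and the sum port the two-edge path. Put $\eta=2$ for a sum port and $\eta=1$ otherwise. In a real weighting, the \emph{content} of a port at $c$ is the weight of its path minus $\eta g(c)\hat u$. The content of the sum port is always the sum of the other two contents. The path at $c=(i,k)$ runs from node $\pi_1(c)$ to node $\pi_2(c)$ of the appropriate layers, where $(\pi_1,\pi_2)$ is $(i,i+k)$, $(i+k,k)$ or $(i,k)$. In each case this is a linear automorphism of $\Z^2$.

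\textbf{Step 4: cables.} Take two ports of the same kind, possibly equal, a vector $\delta\in\Z^2$, and a nonempty set $E$ of cells such that $E+\delta$ consists of cells. Suppose that for $c\in E$, the content of the first port at $c$ and that of the second at $c+\delta$ are the same form. We show how to force these equalities with $O(m)$ nodes.

The function $g(c+\delta)-g(c)$ is affine in $c$. Hence
\begin{equation}\label{eq:offset}
\eta g(c+\delta)-\eta g(c)=f_1(\pi_1(c))+f_2(\pi_2(c))
\end{equation}
for integer affine functions $f_1,f_2$ of one variable. Their absolute values on the layers are less than some integer $\Lambda=O(m^2)$. Build a four-layer block $H$ with edges
\[ y^-\to y\quad(y\in\pi_1(E)),\qquad \pi_1(c)\to\pi_2(c)\quad(c\in E),\qquad z\to z^+\quad(z\in\pi_2(E)). \]
The outer edges have weights $(\Lambda+f_1(y))u$ and $(\Lambda+f_2(z))u$. The middle edge for $c$ has the weight of the path of the first port at $c$. Let $H'$ be a second copy of this graph, with outer weights $\Lambda u$ and with middle weights taken from the second port at $c+\delta$. Paths in $H$ and $H'$ are determined by their ends, so both are blocks. Pin all outer edges by wiring them to paths from Step 2.

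Now add three links, each with a source for every $y$ and a sink for every $z$. The first attaches them to the nodes $y,z$ of the first port and of $H$. The second attaches them to $y^-,z^+$ in $H$ and in $H'$. The third attaches them to $y,z$ in $H'$ and to the nodes $y+\pi_1(\delta)$, $z+\pi_2(\delta)$ of the second port. In each link the comparisons correspond exactly to the cells of $E$. The first and third links tie the middle edges to the port paths. By \eqref{eq:offset}, the difference compared by the second link at $c$ is then the difference of the two contents. So all comparisons are ties, and they force the required equalities. We call this gadget a \emph{cable}.

The shift $t\mapsto t+s$, with $s=s_1m+s_2$ and $0\le s_2<m$, translates each cell by $(s_1,s_2)$ or by $(s_1+1,s_2-m)$. So two cables impose any rule $Z_t=Z'_{t+s}$, on any set of indices, between ports of the same kind.

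\textbf{Step 5: assembly.} For each of the seven arrays $Z$, take adders $B_Z=\Add(Z,O)$ and $B'_Z=\Add(O,Z)$. Cable the left port of $B_O$ to itself with shift $1$, do the same for the right port, and wire both edges of the cell $(0,0)$ to the unit. As $g(0,0)=1$, all contents of $B_O$ are forced to be zero. Cable the right port of each $B_Z$ and the left port of each $B'_Z$ to the corresponding port of $B_O$, and cable the sum ports of $B_Z$ and $B'_Z$ together. Then the left port of $B_Z$, the right port of $B'_Z$ and both sum ports must have a common content $\hat Z$.

Impose each sum rule by one further adder and three cables, and each copy rule by cables between sum ports. The left edge of the last cell of $B_S$ has weight $9u/8$. Add a path of eight edges, wire each of them to that edge, and wire the whole path to a path pinned to $9$. This forces $\hat u=8\hat S_{m^2-1}$. Finally, build the gadget of Step 4 between the sum ports of $B_S$ and $B_O$, with $\delta=0$ and $E=\{t_1,\dots,t_p\}$. Here the comparisons of the second link have differences $(Mx)_l$, and we declare them to be the tests.

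We have used $O(1)$ adders and cables, hence $O(m)$ nodes, and all paths have weight $O(m^2)u$ on $C$. Consider a real weighting that satisfies the ties. Its arrays $\hat Z$ obey the rules of Step 1, so they are the values of the arrays $Z$ at $x=(\hat X_0,\dots,\hat X_{q-1})$, and $\hat u=u(x)$. This determines the weights in the adders. Every other block edge is the unit or is tied, through a chain of ties, to a path whose weight is already determined. Each $x_j$ is an edge weight minus an integer multiple of $u$. So the network is rigid.
\end{proof}

\section{Universality}\label{sec:univ}

We now close the network up to a strongly connected graph and take its distance matrix.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
If $C=\{0\}$, use the cone $\cL_n$. Otherwise take the network of Proposition \ref{prop:network}, and an integer $\kappa=O(pqb)$ such that all paths have weight at most $\kappa u$ on $C$. By Step 2 we may add a path $P^*$ pinned to $\kappa$, keeping this bound and rigidity. Let $G$ be the graph of the network. Form $G^+$ by adding
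\begin{itemize}
\item edges $o\to\alpha$ and $\omega\to o'$ of weight $0$, for all sources $\alpha$ and sinks $\omega$;
\item spare nodes $v$ with edges $o\to v\to o'$ of weight $0$, until there are $n$ nodes;
\item a return edge $o'\to o$ of weight $\kappa u$.
\end{itemize}
Let $x\in C$ and $v\ne v'$. The distance from $v$ to $v'$ in $G^+$ is $0$ if $v=o$ or $v'=o'$. Otherwise it is the distance in $G$ if that is finite, and $\kappa u$ if not. In particular, shortest paths of $G$ remain shortest. By Lemma \ref{lem:paths}, each pair has a path $Q_{vv'}$ that is shortest for all $x\in C$, and we take the edge $v\to v'$ when it belongs to $G$. Let $d(x)$ be the matrix of the weights of these paths, with zero diagonal. It is an integer linear function of $x$ and restricts to $w(x)$ on $G$. By Lemma \ref{lem:forks}, $d$ is injective modulo $\cL_n$.

Fix $x_0$ in the relative interior of $C$ and put $\cS=\Opt(d(x_0))$. We claim that
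\begin{equation}\label{eq:cone}
\Psi(\cS)=-d(C)+\cL_n .
\end{equation}
For a route $R$ from $v$ to $v'$, the linear function $d(x)(R)-d(x)_{vv'}$ is nonnegative on $C$. If it vanishes at $x_0$, it vanishes on $C$. This proves `$\supseteq$'.

Conversely, let $W$ be normalized with $\cS\subseteq\Opt(W)$. The set $\cS$ contains all loops, all one-edge paths, and all paths that are shortest in $G^+$ at $x_0$. So $W$ satisfies the forks. By Lemma \ref{lem:forks}, after subtracting a potential we have $W=w(x)$ on $G$ for some $x\in\R^q$, and $W_{ov}=0$ for the spare nodes. The lower path of each test is shortest for $W$, so $x\in C$.

For a source $\alpha$ with an edge to $v$, both $o\to\alpha\to v$ and $o\to v$ lie in $\cS$, so $W_{o\alpha}=0$. Likewise $W_{\omega o'}=0$. For a spare node $v$, comparing $o\to v\to o'$ with $o\to*\to o'$ gives $W_{vo'}=0$. Comparing $P^*$ with the path between its ends through the return edge gives $W_{o'o}=\kappa u(x)$. Finally the edge $v\to v'$ and the path $Q_{vv'}$ both lie in $\cS$, so $W_{vv'}=W(Q_{vv'})=d(x)_{vv'}$. This proves \eqref{eq:cone}. If $A\in\Psi(\cS)$ is integral, then so are $\lambda(A)=A_{11}$ and $W_A$, and hence so is $x$.

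For optimality put $k=q-1\ge3$, and consider the cones in $\R^{k+1}$ given by
\[ y_j\ge0,\qquad z_i:=y_0+\sum_{j=1}^kN_{ij}y_j\ge0\qquad(1\le i,j\le k), \]
where $N_{ii}=-1$ and the other $N_{ij}$ are integers in $[0,2^b)$. All $2k$ inequalities define facets. For $y_j$, take $y_0$ large. For $z_i$, perturb the point with $y_0=y_i=1$ and all other coordinates zero. Fix the off-diagonal entries of $N$ to be $0$ in row $1$ and $1$ in row $2$.

A linear isomorphism between two of these cones that respects the names of the facets rescales each of $y_1,\dots,y_k,z_1,\dots,z_k$. Consider the relations
\[ z_i-z_1=\sum_j(N_{ij}-N_{1j})y_j. \]
The coefficient of $y_0$ shows that all $z_i$ are rescaled by the same factor. The relation for $i=2$ has no zero coefficient, so the $y_j$ are rescaled by that factor too. The other relations then show that the two matrices $N$ agree. Hence there are at least $2^{b(k-1)(k-2)}/(2k)!$ isomorphism classes. By Proposition \ref{prop:upper}, they can all occur in $\F_n$ only if $n=\Omega(k\sqrt b)$.
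\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:met}]
Assume $C\ne\{0\}$, and let $G^+$ have $N$ nodes, none of them spare. Let $\mathcal B$ be the cone of pairs $(d,K)$, where $d$ is an $N\times N$ matrix with zero diagonal that satisfies the triangle inequalities and $0\le d_{vv'}\le K$. Let $(W,K)$ lie in the smallest face of $\mathcal B$ containing $(d(x_0),\kappa u(x_0))$. Then $\cS\subseteq\Opt(W)$, $K=W_{o'o}$, and $W$ vanishes on the spanning tree of Lemma \ref{lem:forks}. The proof of \eqref{eq:cone} shows that this face is $\{(d(x),\kappa u(x)):x\in C\}$. So it suffices to realize $\mathcal B$ as a face of $\MET_n$ with $n=O(N)$.

Build an undirected graph with nodes $v_1,v_2,v_3$ for each $v\in[N]$, and nodes $a_1,a_2,a_3$. Join $a_s$ to each $v_s$ with length $K$. For $s=1,2$ and all $v,v'$, join $v_s$ to $v'_{s+1}$ with length $K+d_{vv'}$. Complete each edge $a_sv_s$ and each edge $v_sv_{s+1}$ to a $7$-cycle with all lengths $K$, using five new nodes. Lastly, join three nodes $o_1,o_2,o_3$ to all the previous nodes with length $3K/2$.

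The path metric $\rho$ is linear in $(d,K)\in\mathcal B$. Indeed, every edge is shortest, all distances are at most $3K$, and a path with three edges or through some $o_s$ has length at least $3K$. So it remains to examine two-edge paths that avoid the $o_s$ and join nonadjacent nodes. The pairs with several such paths have
\[ \rho(v_1,v'_3)=2K+d_{vv'},\qquad \rho(v_s,v'_s)=2K\ \ (v\ne v'),\qquad \rho(a_s,v_{s\pm1})=2K. \]
Any other pair has at most one such path, and its length is at most $3K$.

As before, the image of $\mathcal B$ lies in the smallest face of $\MET_n$ that contains the image of a relative interior point. Let $\rho'$ belong to this face. Then all shortest paths at that point are geodesics of $\rho'$. The three equations $\rho'(o_s,y)+\rho'(y,o_{s'})=\rho'(o_s,o_{s'})$ show that $\rho'(o_s,y)$ is the same for all $y\notin\{o_1,o_2,o_3\}$. Two such nodes at distance $3K$ are joined by a geodesic through each $o_s$. So all these pairs have a common $\rho'$-distance $3K'$, and $\rho'(o_s,y)=3K'/2$. Any three consecutive edges of one of the $7$-cycles thus have total length $3K'$, so each edge has length $K'$.

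Put $d'_{vv'}=\rho'(v_1,v'_2)-K'$. The geodesics $v_1v_2v'_3$ and $v_1v'_2v'_3$ give $\rho'(v_2,v'_3)=K'+d'_{vv'}$ and $\rho'(v_1,v'_3)=2K'+d'_{vv'}$. Comparing with paths from $v_1$ to $v'_3$ through the middle layer and through $o_1$ gives the triangle inequalities for $d'$ and $d'_{vv'}\le K'$. Comparing $v_1v'_2v'_1$ with the geodesic $v_1a_1v'_1$ gives $d'_{vv'}\ge0$. So $(d',K')\in\mathcal B$, and $\rho'$ is its image. This proves the first statement.

For the second, take $M=(1)$ and any $b$. We obtain an extreme ray on $O(\sqrt b)$ points with two entries $K+u$ and $K+u+x_1$, where $u\ge2^bx_1$. A nonzero integer point on it has $x_1\ge1$, and so has an entry at least $2^b$. Duplicating points gives such a ray for every larger number of points. The upper bound follows from Lemma \ref{lem:sparse}(a).
\end{proof}

\section{Long exchanges and large weights}\label{sec:lower}

The cones built so far rest on many ties. To reach systems of unique shortest paths we break the ties in suitable directions, which is possible because each fork has only two paths. A similar choice of signs is used in lower bounds for the weights of threshold gates \cite{AV}.

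\begin{lem}\label{lem:break}
Let $G$ be the graph of a rigid network and $x_0\in C\setminus\{0\}$. Let $\ell$ be a linear functional on weightings of $G$ that vanishes on potentials and on $w(x)$ for all $x\in\R^q$. Then every neighborhood of $w(x_0)$ contains a nonempty open set of weightings $w_1$, with unique shortest paths, that have the following property. If the $w_1$-shortest path of every fork is shortest for a weighting $w$, then $\ell(w)\ge0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:forks} we can write $\ell=\sum_{\phi\in\Phi}c_\phi\ell_\phi$, where the $\ell_\phi$ with $\phi\in\Phi$ are linearly independent and $c_\phi\ne0$. They all vanish at $w(x_0)$. So we can choose $w_1$ near $w(x_0)$, in an open set, with unique shortest paths and with $c_\phi\ell_\phi(w_1)>0$ for $\phi\in\Phi$. By Lemma \ref{lem:paths}, the $w_1$-shortest path of a fork is one of its two paths. If it is shortest for $w$, then $c_\phi\ell_\phi(w)\ge0$.
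\end{proof}

Call a complete set of routes \emph{simple} if it consists of one loop and exactly one path for each ordered pair, and is closed under taking subpaths. The paths ending at a node then form an in-directed spanning tree. These $n$ trees, each with the loop adjoined, form a complete connected function in the sense of \cite[\S3]{Tran}.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Proposition \ref{prop:upper} gives the existence of $r(n)$ and the upper bound. Examples \ref{ex:three} and \ref{ex:four} below show that $r(n)\le2$ for $n\le3$ and $r(n)\ge4$ for $n\ge4$. Since we may decrease $c$, it remains to treat large $n$.

Let $\beta=2^{b-1}$ and $Mx=(x_1,\ x_2,\ -\beta x_2)$, so that $C$ is the ray through $x_0=(1,0)$. By Proposition \ref{prop:network} we can take $b=\Omega(n^2)$ and have $G$ on at most $n$ nodes. Add isolated nodes to reach $n$. Extend $w(x)$ to a matrix $W(x)$ by giving one loop weight $0$, and every other missing entry a constant weight that exceeds the weight at $x_0$ of every path in $G$. As $G$ is acyclic, that loop is the only cycle in $\Opt(W(x_0))$. If a pair is not joined in $G$, each of its shortest paths at $x_0$ has one new edge and no block edge. Together with Lemma \ref{lem:paths}, this gives:
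\begin{quote}
$(\dagger)$ Two paths in $\Opt(W(x_0))$ with the same ends have the same $W(x)$-weight for all $x\in\R^2$, unless these ends are test $2$ or test $3$.
\end{quote}

Apply Lemma \ref{lem:break} to $\ell=-\beta\theta_2-\theta_3$. Extend a suitable $w_1$ to a normalized matrix $W_1$ near $W(x_0)$, with unique shortest paths and with $\Opt(W_1)\subseteq\Opt(W(x_0))$. Let $\cS$ agree with $\Opt(W_1)$, except that at tests $2$ and $3$ it has the lower path. Then $\cS$ is complete and $\cS\subseteq\Opt(W(x_0))$. It is not a label: if $\cS=\Opt(W)$, then $\theta_2(W)>0$ and $\theta_3(W)>0$, while $\ell(W)\ge0$.

We show that $\cS$ is $(\beta-1)$-closed. Let $(\cR,\cR')$ be an exchange of order less than $\beta$ with $\cR\subseteq\cS$. Then $\cR'\subseteq\Opt(W(x_0))$. For $l=2,3$, let $k_l$ count the copies in $\cR'$ of the path of test $l$ that is not the lower one. By $(\dagger)$,
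\[ 0=W(x)(\cR')-W(x)(\cR)=(k_2-\beta k_3)\,x_2\qquad\text{for all }x. \]
Since $k_2<\beta$, we get $k_2=k_3=0$. So $\cR$ and $\cR'$ contain the same paths at these two tests. Deleting those paths leaves an exchange whose first side lies in $\Opt(W_1)$. Its second side does too, and therefore $\cR'\subseteq\cS$.

Thus $r(n)\ge\beta=2^{\Omega(n^2)}$. Finally, $\cS$ is closed under subpaths, because swapping a subpath of a member of $\cS$ with the member having the same ends gives an exchange of order $2$. So $\cS$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
For the upper bound, consider the forms $w_{ij}$ and $w_{ij}+d_{jk}-d_{ik}$, for all edges $i\to j$ and all $k$ reachable from $j$. Here $d_{kk}=0$, and $w_{ij},w_{ji}$ are one unknown in the undirected case. The given weights and their distances witness a tight set. Lemma \ref{lem:sparse}(a) gives an integer witness of size $2^{O(n^2)}$, and by \eqref{eq:telescope} it has the same shortest paths.

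For the lower bounds take $M=(1)$ and $b=\Omega(n^2)$, so that $u=2^hx_1$ with $h\ge b$. Let $v\to v'$ be the unit edge and put $U(w)=w_{ov}+w_{vv'}-w_{ov'}$. Then $U$ vanishes on potentials, $U(w(x))=u$, and $U(w)\le2\max w$ for positive $w$.

Apply Lemma \ref{lem:break} to $U-2^h\theta_1$. Since $G$ is acyclic, adding a potential makes $w_1$ positive. An integer preserver $w$ has the same unique shortest paths as $w_1$. Hence $\theta_1(w)\ge1$ and $2\max w\ge2^h$. This settles acyclic digraphs.

Next add two blocks to the network. The first is a path with edge weights $u$ and $x_1$. Wire its first edge to the unit, and the whole path to the edge of weight $u+x_1$. The second is a $2$-cycle $\Gamma$ with both weights $x_1$, each edge wired to the second edge of that path. The network is still rigid. Apply Lemma \ref{lem:break} to $\ell(w)=U(w)-2^{h-1}w(\Gamma)$. Add to $w_1$ a potential that makes the two weights on $\Gamma$ equal. Contracting $\Gamma$ leaves an acyclic graph, so some potential is zero on $\Gamma$ and positive on all other edges. Add a large multiple of it. The weights are now positive, and every preserver $w$ satisfies
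\[ 2\max w\ \ge\ U(w)\ \ge\ 2^{h-1}w(\Gamma)\ \ge\ 2^h\min w . \]

Finally forget the directions, so that $\Gamma$ becomes one edge. If the multiple was large enough, a path that traverses some other edge backwards is longer than every directed path with the same ends. So the directed shortest paths remain the unique shortest ones. A preserver of the undirected graph therefore gives one of the directed graph, and obeys the same bound.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}[$n\le3$]\label{ex:three}
We show that every $\cS\in\cX_2[n]$ is a label. Give a loop weight $0$ if it lies in $\cS$ and weight $1$ otherwise. For $n=2$, give both remaining edges weight $0$ or $1$ according as the $2$-cycle lies in $\cS$ or not.

Let $n=3$. Write $ijk$ for a path and $(ij)$ for a $2$-cycle. The exchanges
\begin{equation}\label{eq:small}
ijk+ikj\ \leftrightarrow\ ik+ij+(jk),\qquad ijk+jik\ \leftrightarrow\ ik+jk+(ij),
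\end{equation}
together with completeness, show that $ijk\in\cS$ implies $ij,jk\in\cS$. Let $D$ be the union of the cycles of $\cS$ other than loops. By an exchange of order $0$, every cycle of $D$ lies in $\cS$. Suppose that $D$ contains a path $Q$ from $i$ to $k$ and a path $Q'$ back, and let $P\in\cS$ run from $i$ to $k$. Exchange $P$ and the cycles of $Q+Q'$ for $Q$ and the cycles of $P+Q'$. This gives $Q\in\cS$ and $P\subseteq D$. So between nodes of one component of $D$, the paths of $\cS$ are exactly the paths in $D$. There are three cases.

If $D$ connects all three nodes, give its edges weight $0$ and the others weight $1$.

If $D$ is empty, give $ik$ weight $1$ when $ijk\notin\cS$, weight $2$ when both $ijk$ and $ik$ lie in $\cS$, and weight $3$ otherwise. By \eqref{eq:small}, both edges of any $ijk\in\cS$ receive weight $1$.

If $D=(12)$, the exchange $31+32+(12)\leftrightarrow321+312$ and completeness show that $31\in\cS$ implies $312\in\cS$. So these two conditions are equivalent. The same holds with $1,2$ interchanged, or with all edges reversed. Give $12$ and $21$ weight $0$. Give each edge to or from $3$ weight $1$ if it lies in $\cS$, and weight $2$ otherwise.

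In each case the resulting matrix $W$ has $\Opt(W)=\cS$.
\end{ex}

\begin{ex}[$n\ge4$]\label{ex:four}
This is Bodwin's toroidal obstruction \cite{Bodwin}. Identify four of the nodes with $\Z/4$, and put
\[ R_i=(i,\,i+2,\,i+3),\qquad R'_i=(i,\,i+1,\,i+3). \]
Let $\cS$ consist of one loop, the four paths $R_i$, and the one-edge path for every other pair. It is simple, and so gives a complete connected function. The $R_i$ and the $R'_i$ form an exchange of order $4$. Hence every $A$ for which all $R_i$ are optimal lies in the hyperplane $A(R_0)=A(R'_0)$. The cone that \cite[\S4]{Tran} attaches to this complete connected function is therefore not full-dimensional, contrary to the claim there.

The set $\cS$ is $3$-closed. To see this, give the edges from $i$ to $i+1$, $i+2$, $i+3$ the weights $1$, $1+\varepsilon_i$, $3$, where $0\le\varepsilon_i<1/2$. Give the chosen loop weight $0$ and all other entries weight $3/2$. The single edges in $\cS$ are unique shortest paths, and so is $R_i$ when $\varepsilon_i<\varepsilon_{i+1}$. Any three of these four inequalities can hold together. So an exchange of order at most $3$ with $\cR\subseteq\cS$ has $\cR'\subseteq\cS$. Thus $r(n)\ge4$.
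\end{ex}

\begin{ex}[Large $n$]
For large $n$, no other map can identify $\mathcal{CF}[n]$ with the face lattice either. We count as in \cite{CL}. Take disjoint sets $I,J,K$ of $s=\lfloor n/3\rfloor$ nodes. Join each $i\in I$ to each $k\in K$ through an arbitrary node of $J$, join all other pairs by single edges, and add a loop. This gives $s^{s^2}$ complete connected functions, while $\F_n$ has at most $2^{10n^2}$ cones.
\end{ex}

\end{document}
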